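# A short proof that three-generator derived subgroups of finite $p$-groups consist of commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De las Heras proved that if $G$ is a finite $p$-group, $p\ge5$, and $G'$ is generated by three elements, then every element of $G'$ is a commutator. We give a short proof using only textbook facts. The main observation is that if $G'$ has at most $p-2$ generators, then $\Phi(G')\le M'$ for every maximal subgroup $M$ of $G$. This replaces the case analysis at the centre of the original proof by an induction of a few lines.

## 1. Introduction

Write $K(G)$ for the set of commutators of a group $G$. For a finite $p$-group $H$, let $d(H)$ be its minimal number of generators, $\Phi(H)$ its Frattini subgroup, and $H^p$ the subgroup generated by its $p$th powers. We prove the following theorem of de las Heras [H, Theorem A].

**Theorem A.** *Let $G$ be a finite $p$-group with $p\ge5$. If $d(G')\le3$, then $G'=K(G)$.*

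Along the way we also prove its companion [H, Theorem B] in full. Write $\gamma_i=\gamma_i(G)$ for the lower central series. One says that $G$ acts *uniserially* on $G'/(G')^p$ if $|\gamma_i(G')^p:\gamma_{i+1}(G')^p|\le p$ for all $i\ge2$. Here $\gamma_i(G')^p$ means the product $\gamma_i\cdot(G')^p$.

**Theorem B.** *Let $G$ be a finite $p$-group with $|G':(G')^p|\le p^{p-1}$. If $G$ acts uniserially on $G'/(G')^p$, then $G'=\{[x,t]:t\in G\}$ for some $x\in G$.*

### Previous work

Rodney [R] proved that $G'=K(G)$ when $G'$ is elementary abelian of order $p^3$. Guralnick [G] proved Theorem A for abelian $G'$, and showed that it fails for $p=2,3$. Fernández-Alcober and de las Heras [FH] treated $d(G')\le2$ for all primes. There are counterexamples with $d(G')=4$ for every prime; see [KY].

The only proof of Theorem A that I know of is the one in [H]. It uses:

- the two-generator theorem of [FH];
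- the theory of powerful $p$-groups;
- the theorem of González-Sánchez and Jaikin-Zapirain on potent $p$-groups [GJ];
- Rodney's theorem [R];
- Honda's theorem on powers of commutators [Ho];
- Blackburn's theorem on the degree of commutativity [B, Theorem 2.11].

Its longest part treats powerful $G'$. That part is divided into three cases according to the index of $\gamma_3\cdot(G')^p$ in $G'$, and two of these cases are divided further.

### What is new

The new contribution is the proof, which uses none of the six results just listed.

The main change is that the whole powerful case becomes one induction (Proposition 5). Given $g\in G'$, solve $g\equiv[x,y]$ modulo $\Phi(G')$, taking any solution. If $x,y$ generate $G$, the solution can be corrected to an exact one. If they lie in a maximal subgroup $M$, then $g\in M'$ because $\Phi(G')\le M'$, and we pass to $M$. The initial congruence is solved by a short character count, which reproves Rodney's theorem for $p$-groups without case distinctions.

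In the remaining case we follow [H] in reducing to Theorem B, and shorten both steps. Theorem B is proved in one pass down a single series. The reduction to it is a short calculation with the Jacobi identity.

### Conventions and tools

Throughout, $G$ is a finite $p$-group. Commutators are left-normed and $[x,y]=x^{-1}y^{-1}xy$, so that
$$[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z.$$
We use the basic properties of the lower central series and its associated Lie ring. We also use the fact that a finite $p$-group is not the union of $p$ or fewer proper subgroups, which follows by counting elements. Beyond such basic facts, we quote two classical formulas.

**Hall's formula** [Hu, III.9.4]. If $a,b$ lie in a group $H$, then
$$(ab)^p\equiv a^pb^p \pmod{(H')^p\,\gamma_p(H)}.$$

**Frobenius's formula** (see [I, Problem 3.10]). The number of pairs $(x,y)\in G\times G$ with $[x,y]=g$ is
$$|G|\sum_{\chi\in\operatorname{Irr}(G)}\frac{\chi(g)}{\chi(1)}.$$

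## 2. Descent to maximal subgroups

The first lemma is the key to the proof. It rests on the familiar calculation in a $p$-group with an abelian maximal subgroup.

**Lemma 1.** *If $d(G')\le p-2$, then $\Phi(G')\le M'$ for every maximal subgroup $M$ of $G$.*

*Proof.* Factoring out $M'$, we may assume that $M$ is abelian. We must show that $A=G'$, which lies in $M$, is elementary abelian.

Write $M$ additively and take $t\in G\setminus M$. The map $T\colon m\mapsto[m,t]$ is a nilpotent endomorphism of $M$. Its image is normal in $G$ with abelian quotient, so $A=TM$. Conjugation by $t$ acts on $M$ as $1+T$, and $t^p\in M$, so $(1+T)^p=1$. Hence
$$p+\binom p2T+\dots+\binom p{p-1}T^{p-2}+T^{p-1}$$
annihilates $TM=A$. It follows that $pA\le pTA+T^{p-1}A$.

Since $A/pA$ has dimension at most $p-2$, we have $T^{p-2}A\le pA$. Therefore $pA\le T(pA)$, and $pA=0$ because $T$ is nilpotent. ∎

The next lemma is a standard successive approximation.

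**Lemma 2.** *If $G=\langle x,y\rangle$, then every $g\in[x,y]\Phi(G')$ is a commutator.*

*Proof.* The group $G'/\gamma_3$ is generated by the image of $[x,y]$. So $g\equiv[x,y]^k\equiv[x,y^k]\pmod{\gamma_3}$ for some $k\equiv1\pmod p$, and $x,y^k$ still generate $G$.

Now suppose that $g\equiv[a,b]\pmod{\gamma_{i+1}}$, where $i\ge2$ and $G=\langle a,b\rangle$. The maps $u\mapsto[u,b]$ and $v\mapsto[a,v]$ induce homomorphisms $\gamma_i\to\gamma_{i+1}/\gamma_{i+2}$, and their images together generate this abelian group. So there are $u,v\in\gamma_i$ with
$$g\equiv[a,b][u,b][a,v]\equiv[au,bv]\pmod{\gamma_{i+2}}.$$
The second congruence holds because $[G',\gamma_i]\le\gamma_{i+2}$. The pair $au,bv$ generates $G$, since $u,v\in\Phi(G)$. Repeat until the lower central series reaches $1$. ∎

The statement of the next lemma is due to Rodney [R]. Our proof starts from the well-known Galois invariance of Frobenius's formula.

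**Lemma 3.** *If $G'$ is elementary abelian of order at most $p^3$, then $G'=K(G)$.*

*Proof.* Let $1\ne g\in G'$. For $\chi\in\operatorname{Irr}(G)$ put
$$r_\chi=\frac1{p-1}\sum_{j=1}^{p-1}\frac{\chi(g^j)}{\chi(1)}.$$
This is the average of $\chi(g)/\chi(1)$ over the Galois group of the $p$th cyclotomic field. The sum in Frobenius's formula is rational, so it equals $\sum_\chi r_\chi$. We must show that this is positive.

The Galois average of a $p$th root of unity is $1$ or $-1/(p-1)$, so
$$-\frac1{p-1}\le r_\chi\le1.$$
The regular character vanishes at $g,\dots,g^{p-1}$, so $\sum_\chi\chi(1)^2r_\chi=0$. Thus we may put
$$S=\sum_{r_\chi>0}\chi(1)^2r_\chi=\sum_{r_\chi<0}\chi(1)^2|r_\chi|.$$
The bounds on $r_\chi$ give $|G|=\sum_\chi\chi(1)^2\ge S+(p-1)S=pS$.

The $|G:G'|$ linear characters have $r_\chi=1$, and all other irreducible characters have degree at least $p$. Hence
$$\sum_{r_\chi<0}|r_\chi|\ \le\ \frac S{p^2}\ \le\ \frac{|G|}{p^3}\ \le\ |G:G'|\ \le\ \sum_{r_\chi>0}r_\chi .$$
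If the last inequality is an equality, then only linear characters have $r_\chi>0$. In that case $S=|G:G'|$, so $S/p^2<|G:G'|$. Thus some inequality in the chain is always strict, and $\sum_\chi r_\chi>0$. ∎

To carry out the induction we need a hypothesis that passes from $G'$ to $M'$. The following fact belongs to P. Hall's theory of regular $p$-groups, but it is quick to prove directly.

**Lemma 4.** *Suppose that $|G':(G')^p|\le p^{p-1}$, and let $P\le G'$ be normal in $G$.*

(a) *We have $|P:P^p|\le|G':(G')^p|$.*

(b) *If $Q\le P$ is normal in $G$ and $|P:Q|\le p$, then $uQ\mapsto u^pQ^p$ is a surjective homomorphism $P/Q\to P^p/Q^p$.*

*Proof.* If $p=2$, then $G'$ is cyclic and both claims are clear. Let $p$ be odd.

We first prove (b) for any $P$ that satisfies (a). Choose $R\trianglelefteq G$ with $Q^p\le R\le P^p$ and
$$|P^p:R|=\min\{p^2,\ |P^p:Q^p|\}.$$
Then $|P:R|\le p^{p+1}\le p^{2p-2}$. By the three subgroups lemma, $[N,P]\le[N,G']\le[N,G,G]$ for every $N\trianglelefteq G$. Hence
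$$\gamma_p(P)\le[P,\underbrace{G,\dots,G}_{2p-2}]\le R.$$
Also $(P')^p\le Q^p\le R$. By Hall's formula, $u\mapsto u^pR$ is a homomorphism from $P$ onto $P^p/R$. Its kernel contains $Q$, so $|P^p:R|\le p$. By the choice of $R$ this forces $R=Q^p$, which proves (b) for this $P$.

In particular $|P^p:Q^p|\le|P:Q|$, or equivalently $|Q:Q^p|\le|P:P^p|$. So $Q$ also satisfies (a). Starting at $G'$ and descending a chief series of $G$, we obtain (a), and hence (b), for every $P$. ∎

**Proposition 5.** *If $p\ge5$ and $|G':(G')^p|\le p^3$, then $G'=K(G)$.*

*Proof.* We use induction on $|G|$. Let $g\in G'$. Since $d(G')\le3$, Lemma 3 applied to $G/\Phi(G')$ gives $x,y\in G$ with $g\in[x,y]\Phi(G')$.

If $G=\langle x,y\rangle$, apply Lemma 2. Otherwise $x$ and $y$ lie in a maximal subgroup $M$. As $3\le p-2$, Lemma 1 gives $g\in M'$. By Lemma 4(a) we have $|M':(M')^p|\le p^3$, so $g\in K(M)$ by induction. ∎

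This already contains Guralnick's theorem for $p$-groups and the whole powerful case of [H]. Induction on subgroups also occurs in [H, Section 4], where suitable subgroups are constructed for a particular configuration of generators. Lemma 1 makes any such construction unnecessary.

## 3. Proof of Theorem B

The ideas of choosing $x$ outside the two-step centralizers and of solving $[x,t]=g$ one factor at a time come from [FH] and [H].

Write $|G':(G')^p|=p^d$. We may assume $1\le d\le p-1$.

**The series.** Put
$$N_i=\gamma_{i+1}\cdot(G')^p\quad(0\le i\le d),\qquad N_{i+d}=N_i^p\quad(i\ge1).$$
Thus $N_0=G$, $N_1=G'$ and $N_{d+1}=(G')^p$. The $N_i$ form a descending series of normal subgroups that reaches $1$. By uniseriality, $|N_i:N_{i+1}|=p$ for $1\le i\le d$. Lemma 4(b) then gives $|N_i:N_{i+1}|\le p$ for all $i\ge1$. In particular, the series is central.

Let $C_i=C_G(N_i/N_{i+2})$ for $i\ge0$. A $p$-group of automorphisms of a group of order at most $p^2$ has order at most $p$. So for $i\ge1$ we have $|G:C_i|\le p$, and hence $\Phi(G)\le C_i$. For $1\le i\le d$ we have $[N_{i-1},G]N_{i+1}=N_i\ne N_{i+1}$, so $C_{i-1}\ne G$.

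**The choice of $x$.** Since $d+1\le p$, we can choose $x$ outside every proper subgroup in the list $C_0,\dots,C_d$. For $1\le i\le d$, as $x\notin C_{i-1}$, there is $t_i\in N_{i-1}$ such that
$$N_i=\langle[x,t_i]\rangle N_{i+1}.\tag{$*$}$$
We may take $t_1\in C_1$, because $G=\langle x\rangle C_1$ and $[x,x^jt]=[x,t]$. Define $t_{i+d}=t_i^p$ for $i\ge1$. Then $t_i\in\Phi(G)$ for all $i\ge2$, so $t_i\in C_i$ for all $i\ge1$.

**Equation $(*)$ holds for all $i\ge1$.** Suppose it holds for $i$. Put $t=t_i$, $u=[x,t]$ and $H=\langle u,t\rangle$. Since $u\in N_i$ and $t\in C_i$, we have $H'\le N_{i+2}$. Hence
$$(H')^p\,\gamma_p(H)\le N_{i+d+2}\,N_{i+p}\le N_{i+d+1}.$$
As $(t^{-1})^x=ut^{-1}$, Hall's formula gives
$$[x,t^p]=(ut^{-1})^p\,t^p\equiv u^p\pmod{N_{i+d+1}}.$$
By Lemma 4(b), $u^p$ generates $N_{i+d}$ modulo $N_{i+d+1}$. This proves $(*)$ for $i+d$.

**Conclusion.** Let $g\in G'$, and suppose that $g\equiv[x,s]\pmod{N_i}$. For $i=1$ this holds with $s=1$. Since $N_i/N_{i+1}$ is central in $G/N_{i+1}$,
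$$[x,t_i^js]=[x,s][x,t_i^j]^s\equiv[x,s][x,t_i]^j\pmod{N_{i+1}}.$$
By $(*)$, some $j$ makes this congruent to $g$ modulo $N_{i+1}$. Continuing down the series, we obtain $g=[x,t]$ for some $t\in G$. ∎

## 4. Proof of Theorem A

It remains to consider non-abelian $G'/(G')^p$. The next statement is [H, Lemma 5.5]. It also follows from work of Blackburn, P. Hall and Schneider; see [S]. We prove it directly.

**Lemma 6.** *Let $p$ be odd, and suppose that $G'$ is non-abelian of exponent $p$ with $d(G')\le3$. Then $|\gamma_i:\gamma_{i+1}|=p$ for $2\le i\le5$, and $\gamma_6=1$.*

*Proof.* We work in the associated Lie ring $\bigoplus_i L_i$, where $L_i=\gamma_i/\gamma_{i+1}$ and $L_{i+1}=[L_i,L_1]$. For $i\ge2$, $L_i$ is an $\mathbb F_p$-space; let $\ell_i$ be its dimension. Since $G''=\Phi(G')$, we have
$$|G':G''|\le p^3\qquad\text{and}\qquad1\ne G''\le\gamma_4.$$
So $\ell_2,\ell_3,\ell_4\ge1$ and $\ell_2+\ell_3\le3$.

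*Step 1: $\ell_2=1$.* Otherwise $\ell_2=2$, $\ell_3=1$ and $G''=\gamma_4$. Then $L_4=[L_2,L_2]$ has dimension $1$, and the bracket is a non-degenerate alternating form on the plane $L_2$. The centralizer $C$ of $L_3$ in $L_1$ has index $p$, say $L_1=\mathbb Zx+C$.

Let $y,z\in C$. For every $a\in L_2$ we have $[a,[y,z]]=[a,y,z]-[a,z,y]=0$. By non-degeneracy, $[y,z]=0$. It follows that $L_2=[x,C]$ and that $[x,y,z]=[x,z,y]$. Now
$$[[x,y],[x,z]]=[x,y,x,z]-[x,y,z,x]=-[x,y,z,x].$$
The left side is antisymmetric in $y,z$ and the right side is symmetric. As $p$ is odd, both vanish. Thus $[L_2,L_2]=0$, a contradiction.

So $G'/\gamma_3$ is cyclic, and therefore $G''=[\gamma_2,\gamma_3]\le\gamma_5$. The bound $|G':G''|\le p^3$ now forces $\ell_2=\ell_3=\ell_4=1$ and $G''=\gamma_5$. Hence $L_5=[L_2,L_3]\ne0$, and $\ell_5=1$.

*Step 2: $L_6=0$.* Suppose not. Since $L_1$ is not the union of three proper subgroups, some $x\in L_1$ centralizes none of $L_1,L_2,L_5$. Choose $e_1\in L_1$ with $[e_1,x]\ne0$. As $\ell_2=\ell_3=1$, we may subtract a multiple of $x$ from $e_1$ to arrange that $[e_1,L_2]=0$.

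Put $e_{i+1}=[e_i,x]$. Then $e_2$, $e_3$ and $[e_2,e_3]$ span $L_2$, $L_3$ and $L_5$ respectively. Applying the derivation $[\,\cdot\,,x]$ three times to $[e_1,e_2]=0$ gives, in turn,
$$[e_1,e_3]=0,\qquad[e_1,e_4]+[e_2,e_3]=0,\qquad[e_1,e_5]+2[e_2,e_4]=0.$$
The element $e_1$ centralizes $e_2$ and $e_3$, so it centralizes $L_5$. The last equation therefore gives $[e_2,e_4]=0$. But then
$$[[e_2,e_3],x]=[e_2,e_4]=0,$$
so $x$ centralizes $L_5$, a contradiction. Hence $L_6=0$, and $\gamma_6=1$ by nilpotence. ∎

**Proof of Theorem A.** If $G'/(G')^p$ is abelian, then its order is at most $p^3$, and Proposition 5 applies. Otherwise, apply Lemma 6 to $G/(G')^p$. It shows that $G$ acts uniserially on $G'/(G')^p$ and that $|G':(G')^p|=p^4\le p^{p-1}$. So Theorem B applies. ∎

**Remark.** The pro-$p$ versions of the two theorems follow by compactness, as in [H, Section 6]. For Theorem A, the finite case gives $G'\subseteq K(G)U$ for every open normal subgroup $U$, and $K(G)$ is closed. For Theorem B, the elements $x$ that work modulo $U$ form a non-empty closed set, which shrinks with $U$. So one $x$ works modulo every $U$, and the set $\{[x,t]:t\in G\}$ is closed.
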